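\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}{\normalfont\scshape\large\centering}{\thesection}{1em}{}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F_p}
\newcommand{\TL}{\mathbb{TL}}
\newcommand{\EE}{\mathbb E}
\newcommand{\UU}{\mathbb U}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\mathbf i}
\newcommand{\sss}{\mathbf s}
\newcommand{\cab}{\mathbf c}
\newcommand{\T}{\mathfrak t}
\newcommand{\s}{\mathfrak s}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pJW}{{}^{p}\mathbf{JW}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
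\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Seminormal forms and diamonds for the Temperley-Lieb algebra:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\TL_n$ be the Temperley-Lieb algebra in which a loop has value $2$.
Orme\~no Bast\'ias and Ryom-Hansen expressed its seminormal idempotents through
Jones-Wenzl idempotents, and obtained the $p$-Jones-Wenzl idempotent from a chain of
embeddings defined by KLR `diamonds'. We give a short proof of both results,
assuming only the standard properties of the Jones-Wenzl idempotents.

The central point is that one explicit polynomial in Jucys-Murphy elements conjugates the
ordinary generators of a smaller Temperley-Lieb algebra into the diamonds.
The argument works for every prime $p$. It also shows that, modulo $p$, the diamonds are
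idempotent truncations of the $p$-fold cablings of the generators.
\end{abstract}

\section{Introduction}

The rational Temperley-Lieb algebra $\TL_n^\QQ$ has two natural families of idempotents indexed by
two-column standard tableaux $\T$. The first comes from the work of Jucys and Murphy on Young's
seminormal form \cite{Ju,Mu1,Mu2} and consists of polynomials $\EE_\T$ in the Jucys-Murphy elements $L_k$.
The second is diagrammatic and consists of elements $\EE'_\T=\gamma_\T^{-1}v_\T v_\T^*$, where $v_\T$ is
assembled from Jones-Wenzl idempotents $J_k$, see \cite{CH,GW1}. A related orthogonal basis in tensor
space is studied in \cite{DG}.

\medskip
Let $p$ be a prime and let $R=\Z_{(p)}$. Individual idempotents $\EE_\T$ need not be defined over $R$,
but certain sums of them are. One is the sum $\ee$ over the $p$-class $[\T_n]$ of the one-column tableau.
Another is the $p$-Jones-Wenzl idempotent $\pJW_n$ of Burrull, Libedinsky and Sentinelli \cite{BLS}.
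In \cite{OR}, Orme\~no Bast\'ias and Ryom-Hansen connected all of these objects. Their tools are
the \emph{diamonds} $\UU_i$, each a product of $p^2$ of the integral KLR-generators of Hu and
Mathas \cite{HM}, and a map $f$ that shrinks the tableaux in $[\T_n]$ by the factor $p$.
The main results of the two parts of their paper are as follows. All notation is defined in the text below.

\begin{main}[{\cite[3.8, 3.9, 6.3, 6.8--6.12]{OR}}]
\leavevmode
\begin{description}
\item[a)] The vector $v_\T$ is an eigenvector for $L_k$, with eigenvalue the content $c_\T(k)$, and
$\EE'_\T=\EE_\T$. These elements form a complete set of orthogonal primitive idempotents of $\TL_n^\QQ$.
\item[b)] Let $n+1=p(m+1)+a_0$ with $m\ge0$ and $0\le a_0<p$. There is an injective homomorphism
$\iota:\TL_m^R\to\TL_n^R$ with $\iota(1)=\ee$ and $\iota(u_i)=\UU_i$. Over $\QQ$ it satisfies
\[
\iota(L_i)\EE_\T=\EE_\T\,\iota(L_i)=c_{f(\T)}(i)\,\EE_\T\quad(\T\in[\T_n]),
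\qquad
\iota(\EE_\s)=\sum_{\T\in[\T_n],\ f(\T)=\s}\EE_\T .
\]
\item[c)] If $a_\ell p^\ell$ is the leading term of $n+1$ in base $p$, then the composite
$\iota_\ell:\TL^R_{a_\ell-1}\to\TL_n^R$ of $\ell$ such embeddings sends $J_{a_\ell-1}$ to $\pJW_n$.
\end{description}
\end{main}

The proof in \cite{OR} is set in the theory of cellular algebras with Jucys-Murphy elements \cite{Ma}.
The eigenvector statements in {\bf a)} and {\bf b)} are two inductions over the dominance order, and each
base case requires an induction of its own. The action of the diamonds is computed from tables of
coefficients. The relations among the $\UU_i$ are then checked case by case, and injectivity is obtained
from a triangularity argument for the left and right actions.

\medskip
The purpose of this paper is to give a simpler proof. For {\bf a)} we use induction on the index $k$ of
$L_k$, so that the base case is $L_1=0$. This is the classical way of reading off Jucys-Murphy eigenvalues
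from Young's matrices. For {\bf b)}, the span of the $v_\T$ with $\T\in[\T_n]$ carries an obvious faithful
representation $\kappa$ of $\TL_m^\QQ$, obtained by relabelling basis vectors. We prove the identity
\begin{equation}\label{key}
\UU_i=\kappa(g\,u_i\,g^{-1}),\qquad\text{where}\quad
g=\prod_{1\le j<k\le m}Y(L_k-L_j),\qquad Y(x)=\prod_{j=1}^{p-1}\Bigl(1+\frac{px}{j}\Bigr).
\end{equation}
It gives the relations, the injectivity and the eigenvalues at once, and {\bf c)} follows.
To prove \eqref{key} we expand the diamond row by row, as in \cite{OR}, but a uniform expression for the
Hu-Mathas coefficients replaces the tables by products that collapse.
We use neither cellularity nor the KLR isomorphism theorem, and we do not need the assumption $p>2$ of \cite{OR}.

\medskip
The closest earlier construction known to us, apart from \cite{OR}, is due to Goodman and Wenzl \cite{GW2}.
They used path idempotents to embed a quotient of a smaller Hecke algebra in a quotient of a larger one,
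compatibly with specialization at a root of unity in characteristic zero. Our $\kappa$ is a
two-column, characteristic $p$ relative of their embedding. Relations among diamonds over a field
appear in \cite{KMR,LP,LPR}.

\medskip
Section \ref{sec:basic} contains the notation and section \ref{sec:sep} proves {\bf a)}.
In section \ref{sec:unsep} we describe $[\T_n]$ and $\kappa$, and in section \ref{sec:KLR} the
KLR-generators. Section \ref{sec:diamond} proves {\bf b)} and {\bf c)}. It ends with a supplement,
not needed for the Main Theorem, which settles the comparison between $\iota$ and cabling proposed in
\cite[Remark 6.6]{OR}.

\section{Basic notions}\label{sec:basic}

Let $\TL(a,b)$ be the $\QQ$-span of the non-crossing matchings of $a$ top points and $b$ bottom points.
The product $xy$ places $x$ above $y$ and replaces each loop by the scalar $2$, and $*$ turns diagrams
upside down. Adding a vertical strand on the right is injective and multiplicative. We add such strands
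without mention wherever a formula requires them.

Let $\cup_k$ join the top points $k$ and $k+1$, with all other strands running from top to bottom. Set
$\cap_k=\cup_k^*$ and $u_k=\cup_k\cap_k$. Then $\TL_n^\QQ=\TL(n,n)$. The $R$-span $\TL_n^R$ of its diagrams
is generated as an $R$-algebra by $u_1,\dots,u_{n-1}$. By isotopy, for $x\in\TL(a,b)$,
\begin{equation}\label{iso}
\cap_{k}\cup_{k\pm1}=1,\qquad \cup_{a+1}\,x=x\,\cup_{b+1},\qquad \cap_{a+1}\,x=x\,\cap_{b+1}.
\end{equation}

The Jones-Wenzl idempotents $J_h\in\TL_h^\QQ$ are nonzero, with $J_0=J_1=1$. They have the following
standard properties, see \cite{We,KL}:
\begin{gather}
J_h^*=J_h,\qquad J_hJ_k=J_kJ_h=J_h\ \ (k\le h),\qquad \cap_kJ_h=0=J_h\cup_k\ \ (k<h),\label{J1}\\
J_{h-1}=J_h+\frac{h-1}{h}\,J_{h-1}u_{h-1}J_{h-1},\label{J2}\\
\cap_hJ_h\cup_h=\frac{h+1}{h}\,J_{h-1}.\label{J3}
\end{gather}
Here $h\ge1$, and the last term of \eqref{J2} is absent for $h=1$.

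\medskip
Let $\Std_n$ be the set of standard tableaux with $n$ nodes and at most two columns. We identify
$\T\in\Std_n$ with a word $\varepsilon_0\varepsilon_1\cdots\varepsilon_n$ of signs $\pm1$. Here
$\varepsilon_0=+$ is an extra letter, and for $k\geq1$ we have $\varepsilon_k=+$ exactly when $k$ is in the
first column. The words that occur are those whose \emph{heights} $h_k=\varepsilon_0+\dots+\varepsilon_k$ are
all positive. We call $h_n$ the height of $\T$. The \emph{content} of $k$, its column index minus its row index, is
\begin{equation}\label{content}
c_\T(k)=1-\#\{\,0\le j<k\mid\varepsilon_j=\varepsilon_k\,\}.
\end{equation}
Hence, for $1\le k<n$,
\begin{equation}\label{axial}
r_\T(k):=c_\T(k)-c_\T(k+1)=
\begin{cases}
1&\text{if }\varepsilon_k=\varepsilon_{k+1},\\
\varepsilon_{k+1}h_{k-1}=1+\varepsilon_{k+1}h_k&\text{if }\varepsilon_k\ne\varepsilon_{k+1}.
\end{cases}
\end{equation}
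This number is never $0$, and it equals $1$ only in the first case. So the contents determine $\T$.

Permutations act on the entries of tableaux. For $s_k=(k,k+1)$, the tableau $s_k\T$ is standard
exactly when $r_\T(k)\ne\pm1$. Its word and its content sequence then arise from those of $\T$ by exchanging
the places $k$ and $k+1$.

\medskip
Put $\sss_k=u_k-1$, so that $\sss_k^2=1$. The Jucys-Murphy elements and the seminormal idempotents are
\begin{equation}\label{JM}
L_1=0,\qquad L_{k+1}=\sss_kL_k\sss_k+\sss_k,\qquad
\EE_\T=\prod_{k=1}^n\ \prod_{c\ne c_\T(k)}\frac{L_k-c}{c_\T(k)-c},
\end{equation}
where $c$ runs over the contents occurring in $\Std_n$. We assume nothing about them beyond these definitions.

\section{The separated case}\label{sec:sep}

For $\T\in\Std_n$ of height $h$ we define $v_\T\in\TL(n,h-1)$ and $\gamma_\T\in\QQ$ one letter at a time.
Both equal $1$ for $n=0$, and
\begin{equation}\label{defv}
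v_{\T+}=v_\T J_h,\quad \gamma_{\T+}=\gamma_\T,\qquad\qquad
v_{\T-}=v_\T\cup_{h-1},\quad \gamma_{\T-}=\frac h{h-1}\gamma_\T\quad(h\ge2).
\end{equation}
We set $\EE'_\T=\gamma_\T^{-1}v_\T v_\T^*$. If $\T$ is a non-standard tableau, or a word with a non-positive
height, we set $v_\T=0$. For $\T\in\Std_n$ of height $h$ we have
\begin{equation}\label{norm}
v_\T J_{h-1}=v_\T,\qquad v_\T^*v_\T=\gamma_\T J_{h-1}.
\end{equation}
Indeed, both identities pass from $\T$ to $\T+$ by \eqref{J1}. The first passes to $\T-$ by \eqref{J1},
since $\cup_{h-1}$ commutes with $J_{h-2}$, and the second by \eqref{J3}. In particular $v_\T\ne0$.

\medskip
The next Lemma says that a cap deletes two letters and a cup inserts two.

\begin{lemma}\label{cupcap}
Let $\aaa\in\Std_{k-1}$ have height $h$ and let $w$ be a word. Whenever the subscript on the left hand side
is standard, we have
\begin{gather}
\cap_kv_{\aaa++w}=0,\qquad\cap_kv_{\aaa--w}=0,\qquad
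\cap_kv_{\aaa+-w}=\frac{h+1}h\,v_{\aaa w},\qquad
\cap_kv_{\aaa-+w}=v_{\aaa w},\label{cap}\\
\cup_kv_{\aaa w}=v_{\aaa+-w}+\frac{h-1}h\,v_{\aaa-+w}.\label{cup}
\end{gather}
\end{lemma}

\begin{proof}
Appending a letter multiplies on the right by an element that depends only on the letter and the current
height, so we may take $w$ empty. The four vectors in \eqref{cap} are then $v_\aaa$ times
\[
J_{h+1},\qquad \cup_{h-1}\cup_{h-2},\qquad J_h\cup_h,\qquad \cup_{h-1}J_{h-1}.
\]
Multiplying these on the left by $\cap_h$ gives $0$, $\cup_{h-2}$, $\frac{h+1}hJ_{h-1}$ and $J_{h-1}$.
Since $\cap_kv_\aaa=v_\aaa\cap_h$ and $v_\aaa=v_\aaa J_{h-1}$, this proves \eqref{cap}. For \eqref{cup}, use
\eqref{J2} and \eqref{iso} to get
\[
\cup_kv_\aaa=v_\aaa J_{h-1}\cup_h=v_\aaa J_h\cup_h+\frac{h-1}h\,v_\aaa\cup_{h-1}J_{h-1}.\qedhere
\]
\end{proof}

Apply \eqref{cap} and then \eqref{cup}. As $r_\T(k)$ equals $1,1,-h,h$ in the four cases, the result is
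Young's seminormal form
\begin{equation}\label{YSF}
u_kv_\T=\Bigl(1-\frac1r\Bigr)v_\T+\alpha(r)\,v_{s_k\T},\qquad r=r_\T(k),\qquad
\alpha(r):=\begin{cases}1&\text{if }r>0,\\1-r^{-2}&\text{if }r<0.\end{cases}
\end{equation}
That the recursion \eqref{J2} leads to this formula was observed in \cite[Theorem 3.3]{OR}.
We can now prove part {\bf a)} of the Main Theorem.

\begin{theorem}\label{sep}
For $\T\in\Std_n$ we have $L_kv_\T=c_\T(k)v_\T$ for all $k$, and $\EE'_\T=\EE_\T$. The $\EE_\T$ are
orthogonal primitive idempotents with sum $1$.
\end{theorem}

\begin{proof}
We have $L_1=0=c_\T(1)$. Suppose that the first claim holds for $k$ and all $\T$. By \eqref{YSF},
$\sss_kv_\T=-r^{-1}v_\T+\alpha(r)v_{s_k\T}$. The element $L_k-c_\T(k+1)$ multiplies $v_\T$ by $r$ and kills
$v_{s_k\T}$, so
\[
\bigl(L_k-c_\T(k+1)\bigr)\sss_kv_\T=-v_\T .
\]
Multiplying by $\sss_k$ gives $L_{k+1}v_\T=c_\T(k+1)v_\T$, which completes the induction.

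Next, placing \eqref{J2} between $v_\T$ and $v_\T^*$ gives $\EE'_\T=\EE'_{\T+}+\EE'_{\T-}$, the last term
being absent if $\T$ has height $1$. Hence $\sum_{\s\in\Std_n}\EE'_\s=1$. Since contents determine tableaux,
\eqref{JM} gives $\EE_\T v_\s=\delta_{\s\T}v_\s$, and so $\EE_\T\EE'_\s=\delta_{\s\T}\EE'_\s$. Summing over
$\s$ yields $\EE_\T=\EE'_\T$, and the same equation then says that these are orthogonal idempotents.
They are primitive because, for $\T$ of height $h$,
$v_\T^*\TL_n^\QQ v_\T\subseteq J_{h-1}\TL_{h-1}^\QQ J_{h-1}=\QQ J_{h-1}$.
\end{proof}

\begin{corollary}\label{faithful}
The $v_\T$ with $\T\in\Std_n$ form a basis of a faithful left $\TL_n^\QQ$-module
$V_n\subseteq\bigoplus_b\TL(n,b)$.
\end{corollary}

\begin{proof}
They are nonzero joint eigenvectors with distinct eigenvalue sequences, and their span is stable by \eqref{YSF}.
If $x$ kills all of them, then $x=x\sum_\T\EE'_\T=0$.
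\end{proof}

In particular $L_k=\sum_\T c_\T(k)\EE_\T$, so the $L_k$ commute.

\begin{remark}\label{dictionary}
The vector $f_\T$ of \cite{OR}, where modules are right modules, is $v_\T^*$, since consecutive Jones-Wenzl factors
merge by \eqref{J1}. That paper also uses the basis $f_{\s\T}=\EE_\s C_\s^*C_\T\EE_\T$, where the half-diagram
$C_\T$ caps each $-$ of $\T$ with the nearest free $+$ to its left. Applying \eqref{cap} to these caps,
innermost first, gives $C_\T v_\T=\gamma_\T J_{h-1}$. Thus $C_\T\EE_\T=v_\T^*$ and $f_{\s\T}=v_\s v_\T^*$, so
our normalization agrees with theirs.
\end{remark}

\section{The unseparated case}\label{sec:unsep}

Fix a prime $p$. Let $n\ge p-1$ and write
\[
n+1=p(m+1)+a_0,\qquad 0\le a_0<p .
\]
Our $m$ is the number $n_2$ of \cite{OR}. The \emph{residue sequence} of a tableau is its content sequence
modulo $p$. Let $\T_n=+\cdots+$ be the one-column tableau, let $[\T_n]\subseteq\Std_n$ consist of the tableaux
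with the same residue sequence as $\T_n$, and set $\ee=\sum_{\T\in[\T_n]}\EE_\T$.
The following is \cite[Lemma 4.2]{OR} in the language of words. Exponents denote repetition.

\begin{lemma}\label{class}
The class $[\T_n]$ consists of the words
\[
\T=\eta_0^{\,p}\,\eta_1^{\,p}\cdots\eta_m^{\,p}\,\eta^{\,a_0},\qquad\text{where }
f(\T):=\eta_0\eta_1\cdots\eta_m\in\Std_m\text{ and }\eta=\pm .
\]
For $1\le i\le m$ and $0\le a<p$ we have
\begin{equation}\label{dilate}
c_\T(ip+a)=p\,c_{f(\T)}(i)+1-p-a .
\end{equation}
\end{lemma}

\begin{proof}
A tableau lies in $[\T_n]$ exactly when $r_\T(k)\equiv1 \pmod p$ for all $k$. By \eqref{axial}, this means that
its word changes sign only at heights divisible by $p$. Equivalently, every maximal run of equal signs,
except perhaps the last, has length divisible by $p$. Since $a_0<p$, such a word has positive heights
exactly when $f(\T)$ does. Formula \eqref{dilate} follows from \eqref{content}.
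\end{proof}

We call $B_i=\{ip,\dots,ip+p-1\}$ the $i$th \emph{block} and $\eta^{a_0}$ the \emph{tail} of $\T$.
For each possible tail, $v_\T\mapsto v_{f(\T)}$ identifies the span of the corresponding $v_\T$ with $V_m$.
So, as a vector space, $\ee V_n$ is one copy of $V_m$ if $a_0=0$, and two copies otherwise. This defines a
representation
\[
\kappa:\TL_m^\QQ\longrightarrow\End_\QQ(\ee V_n),
\]
which is injective by Corollary \ref{faithful}. By the same Corollary $\ee\TL_n^\QQ\ee$ acts faithfully
on $\ee V_n$, and we regard it as a subalgebra of $\End_\QQ(\ee V_n)$. Theorem \ref{sep}, for $m$ and for $n$,
then gives
\begin{equation}\label{kappa}
\kappa(1)=\ee,\qquad
\kappa(L_i)=\sum_{\T\in[\T_n]}c_{f(\T)}(i)\,\EE_\T,\qquad
\kappa(\EE_\s)=\sum_{\T\in[\T_n],\ f(\T)=\s}\EE_\T .
\end{equation}

\medskip
We also need the $p$-Jones-Wenzl idempotent of \cite{BLS}, in the closed form used in \cite[Section 4]{OR}.
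For any $n\ge0$, write $n+1=a_\ell p^\ell+\dots+a_1p+a_0$ in base $p$, with $a_\ell\ne0$. Then
\begin{equation}\label{pJW}
\pJW_n:=\sum_{\T\in W_n}\EE'_\T,\qquad
W_n:=\bigl\{(+)^{a_\ell p^\ell}(\pm)^{a_{\ell-1}p^{\ell-1}}\cdots(\pm)^{a_1p}(\pm)^{a_0}\bigr\}\subseteq\Std_n,
\end{equation}
where one sign is chosen for each nonzero digit after the leading one.

\section{The integral KLR-generators}\label{sec:KLR}

From KLR-theory we need only the definition of the generators. For $\ii\in\FF^n$ let $e(\ii)$ be the
sum of the $\EE_\T$ with residue sequence $\ii$. The integrality statements in the next Lemma are well known,
see \cite{Mu2,Ma,HM}.

\begin{lemma}\label{integral}
If $x=\sum_\T x_\T\EE_\T$ lies in $\TL_n^R$ and all $x_\T$ are integers, then
$x^\dagger:=\sum_{p\,\nmid\, x_\T}x_\T^{-1}\EE_\T$ lies in $\TL_n^R$.
Consequently every $e(\ii)$, and in particular $\ee$, lies in $\TL_n^R$.
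\end{lemma}

\begin{proof}
Let $F=\prod_{p\,\nmid\, x_\T}(z-x_\T)$ and $G=\prod_{p\,\mid\, x_\T}(z-x_\T)$. Each linear factor of $F$ differs
from each linear factor of $zG$ by a unit of $R$. So $AF+zBG=1$ for some $A,B\in R[z]$, and then
$x^\dagger=B(x)G(x)$. Finally $e(\ii)=\prod_k\bigl(1-(L_k-i_k)(L_k-i_k)^\dagger\bigr)$, with the $i_k$ lifted to
integers.
\end{proof}

Put $M_k=1-L_k+L_{k+1}$. The image in $\TL_n^R$ of the Hu-Mathas generator \cite[Section 4]{HM} is
$\psi_k=\sum_\ii\psi_ke(\ii)$, where
\[
\psi_ke(\ii)=
\begin{cases}
(\sss_k+1)M_k^\dagger\,e(\ii)&\text{if }i_k=i_{k+1},\\
(\sss_kL_k-L_k\sss_k)\,e(\ii)&\text{if }i_k=i_{k+1}+1,\\
(\sss_kL_k-L_k\sss_k)M_k^\dagger\,e(\ii)&\text{otherwise.}
\end{cases}
\]
Let $r=r_\T(k)$. By \eqref{YSF} and Theorem \ref{sep} we have $M_kv_\T=(1-r)v_\T$ and
$(\sss_kL_k-L_k\sss_k)v_\T=r\alpha(r)v_{s_k\T}$. For an integer $x$, write $\br x=x$ if $p\nmid x$ and
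$\br x=1$ if $p\mid x$. The three cases then combine into
\begin{equation}\label{psi}
\psi_kv_\T=\alpha(r)\beta(r)\,v_{s_k\T}-
\begin{cases}r^{-1}v_\T&\text{if }p\mid r,\\0&\text{if }p\nmid r,\end{cases}
\qquad\text{where }\ \beta(r):=\frac{\br r}{\br{1-r}} .
\end{equation}
In view of Remark \ref{dictionary}, this is also the formula by which $\psi_k$ is specified in \cite[Section 5]{OR}.

\section{Seminormal form for the diamonds}\label{sec:diamond}

Fix $1\le i<m$. For $|d|<p$ let $\Psi_d$ be the product of the $p-|d|$ elements $\psi_k$ with
\[
k=ip+|d|,\quad ip+|d|+2,\quad\dots,\quad ip+2p-2-|d| .
\]
We call $\Psi_d$ \emph{row $d$}. The diamond is
\[
\UU_i:=(-1)^{p-1}\,\ee\,\Psi_{p-1}\cdots\Psi_1\Psi_0\Psi_{-1}\cdots\Psi_{1-p}\,\ee\ \in\ \ee\TL_n^R\ee .
\]
For odd $p$ this is the element of \cite{OR}; the sign serves only to include $p=2$.
The same word in the $s_k$ gives the permutation $S_i$ that exchanges $B_i$ and $B_{i+1}$, keeping the order
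within each. Number the strands of each block by $0,\dots,p-1$. Then strand $a$ of $B_i$ crosses strand $b$ of
$B_{i+1}$ exactly once, in row $d=b-a$ at $k=ip+a+b$, and there are no other crossings.

Recall the polynomial $Y\in1+pR[x]$ from \eqref{key}. It has no integer roots.

\begin{theorem}\label{diamond}
Let $\T\in[\T_n]$ and $\rho=r_{f(\T)}(i)$. Then
\begin{equation}\label{bigYSF}
\UU_iv_\T=\Bigl(1-\frac1\rho\Bigr)v_\T+\frac{Y(\rho)}{Y(-\rho)}\,\alpha(\rho)\,v_{S_i\T}.
\end{equation}
\end{theorem}

\begin{proof}
Put $P=p\rho$, and label each strand with its content in $\T$. By \eqref{dilate}, the labels at a crossing in row
$d$ differ by
\[
r=P-a+b=P+d .
\]
If $\rho=1$, the first crossing has $r=1$ and kills $v_\T$, so both sides of \eqref{bigYSF} vanish.
Assume $\rho\ne1$. Then $|P+d|\ge2$ for $d\le0$, and for all $d$ if $\rho\ne-1$. The corresponding exchanges
therefore preserve standardness.

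Expand the product by \eqref{psi}. In the rows $d<0$ we have $p\nmid r$, so each factor makes its exchange.
In row $0$ each of the $p$ factors may make its exchange or omit it. This choice does not affect the residue
sequence, so in the rows $d>0$ each factor again makes its exchange. These rows apply the inverse of the
permutation made by the rows $d<0$. Thus each term is a multiple of some $v_\s$, where $\s$ arises from $\T$ by
exchanging $ip+a$ with $(i+1)p+a$ for all $a$ in a subset of $\{0,\dots,p-1\}$. The two blocks have opposite signs
in $\T$, so by Lemma \ref{class} the final factor $\ee$ kills the term unless the subset is empty or full.

\medskip
\emph{The empty subset} gives the coefficient of $v_\T$. Each crossing in a row $d<0$ is made with difference $r=P+d$
and later undone with difference $-r$. The two steps contribute
\[
\alpha(r)\alpha(-r)\beta(r)\beta(-r)=\frac{1-r}{\br{1-r}}\cdot\frac{1+r}{\br{1+r}} .
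\]
The first fraction is $1$ except at the single crossing of row $1-p$, where it is $p-P$. The second is $1$ except
at the $p-1$ crossings of row $-1$, where it is $P$. Row $0$ contributes $(-1/P)^p$. The coefficient is therefore
\[
(-1)^{p-1}\,(p-P)\,P^{p-1}\,(-1/P)^p=1-1/\rho .
\]

\emph{The full subset} gives the term in $v_{S_i\T}$. This vector is zero if $\rho=-1$, so let $|\rho|\ge2$.
The coefficient is $(-1)^{p-1}\prod\alpha(r)\beta(r)$, the product being over all $p^2$ crossings.
For any function $\varphi$ that is nonzero on $P-p,\dots,P+p-1$, telescoping in $b$ gives
\begin{equation}\label{tel}
\prod_{a,b=0}^{p-1}\frac{\varphi(P-a+b)}{\varphi(P-a+b-1)}=\prod_{j=0}^{p-1}\frac{\varphi(P+j)}{\varphi(P-p+j)} .
\end{equation}
We have $\beta(r)=\pm\br r/\br{r-1}$, with the minus sign at the $p(p-1)$ crossings where $r\not\equiv1\pmod p$.
This number is even, so \eqref{tel} yields
\[
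\prod\beta(r)=\prod_{j=1}^{p-1}\frac{P+j}{P-j}=(-1)^{p-1}\frac{Y(\rho)}{Y(-\rho)} .
\]
Every $r$ has the sign of $\rho$. If $\rho>0$, then $\prod\alpha(r)=1=\alpha(\rho)$. If $\rho<0$, then
$\alpha(r)=\varphi(r)/\varphi(r-1)$ for $\varphi(r)=(r+1)/r$, and \eqref{tel} yields
$\prod\alpha(r)=\frac{P+p}{P}\cdot\frac{P-p}{P}=\alpha(\rho)$.
\end{proof}

Formula \eqref{bigYSF} contains all four cases of \cite[Theorem 6.1]{OR}, where
$Y(|\rho|)/Y(-|\rho|)$ is called $X$. It differs from \eqref{YSF} only by the factor $Y(\rho)/Y(-\rho)$.
A single change of basis removes this factor for all $i$, and this proves part {\bf b)} of the Main Theorem.

\begin{theorem}\label{embedding}
The element $g=\prod_{j<k}Y(L_k-L_j)\in\TL_m^R$ is invertible in $\TL_m^\QQ$, and
\[
\iota(x):=\kappa(gxg^{-1})
\]
defines an injective homomorphism $\iota:\TL_m^R\to\ee\TL_n^R\ee$ with $\iota(1)=\ee$ and $\iota(u_i)=\UU_i$.
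Over $\QQ$ we have
\begin{equation}\label{images}
\iota(L_i)=\sum_{\T\in[\T_n]}c_{f(\T)}(i)\,\EE_\T,\qquad
\iota(\EE_\s)=\sum_{\T\in[\T_n],\ f(\T)=\s}\EE_\T .
\end{equation}
\end{theorem}

\begin{proof}
For $\s\in\Std_m$, the element $g$ multiplies $v_\s$ by $g_\s=\prod_{j<k}Y(c_\s(k)-c_\s(j))\ne0$, so it is
invertible. Suppose that $s_i\s$ is standard and let $\rho=r_\s(i)$. Passing from $\s$ to $s_i\s$ changes the
factor with $(j,k)=(i,i+1)$ from $Y(-\rho)$ to $Y(\rho)$ and permutes the other factors. Hence
$g_{s_i\s}/g_\s=Y(\rho)/Y(-\rho)$, and \eqref{YSF} gives, for every $\s$,
\[
gu_ig^{-1}v_\s=\Bigl(1-\frac1\rho\Bigr)v_\s+\frac{Y(\rho)}{Y(-\rho)}\,\alpha(\rho)\,v_{s_i\s}.
\]
For $\T\in[\T_n]$, the tableau $S_i\T$ is standard exactly when $s_if(\T)$ is. It then has the same tail as $\T$,
and $f(S_i\T)=s_if(\T)$. Comparison with \eqref{bigYSF} shows that $\iota(u_i)=\UU_i$.

The map $\iota$ is an injective homomorphism because $\kappa$ is. It takes $1$ and the generators of $\TL_m^R$,
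and therefore all of $\TL_m^R$, into $\ee\TL_n^R\ee$. Since $g$ commutes with $L_i$ and $\EE_\s$,
\eqref{images} is \eqref{kappa}.
\end{proof}

Passing from $n+1$ to $m+1$ deletes the last digit in base $p$. With notation as in \eqref{pJW}, we can
therefore compose $\ell$ of the embeddings to get $\iota_\ell:\TL_{a_\ell-1}^R\to\TL_n^R$.
The next Theorem is part {\bf c)}.

\begin{theorem}\label{final}
We have $\iota(\pJW_m)=\pJW_n$. Consequently
\[
\pJW_n=\iota_\ell(\EE_{\T_{a_\ell-1}})=\iota_\ell(J_{a_\ell-1}),
\]
and this is an idempotent of $\TL_n^R$.
\end{theorem}

\begin{proof}
The words of $W_n$ arise from those of $W_m$ by repeating each letter $p$ times and adding a tail. In other words
$W_n=f^{-1}(W_m)$, so the first claim follows from \eqref{images} and Theorem \ref{sep}.
After $\ell$ steps we reach $W_{a_\ell-1}=\{\T_{a_\ell-1}\}$, and $\EE'_{\T_{a_\ell-1}}=J_{a_\ell-1}$.
This element is defined over $R$ by \eqref{J2}, since $a_\ell-1<p$.
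\end{proof}

The proof of the Main Theorem is complete. Reducing modulo $p$ gives the corresponding identity in $\TL_n^{\FF}$.
Note that the integrality of $\pJW_n$, due to \cite{BLS}, has been deduced rather than assumed.

\medskip
We end by describing $\kappa$ diagrammatically. Let $N=\cup_{ip+p-1}\cdots\cup_{ip+1}\cup_{ip}$ be the diagram
with $p$ nested cups on $B_i\cup B_{i+1}$. Then $\cab_i=NN^*$ is the $p$-fold cabling of $u_i$, denoted
$\iota_{cab}(u_i)$ in \cite[Remark 6.6]{OR}. That remark raises the question whether $\cab_i$ and $\UU_i$ agree
over $\FF$.

\begin{theorem}\label{cabling}
We have $\kappa(u_i)=\ee\,\cab_i\,\ee$. In $\TL_n^{\FF}$ we have $\UU_i=\ee\,\cab_i\,\ee\ne\cab_i$.
\end{theorem}

\begin{proof}
Write $\T\in[\T_n]$ as $\aaa\,\eta_i^{\,p}\eta_{i+1}^{\,p}\,w$, and let $ph$ be the height of $\aaa$. Applying
\eqref{cap} $p$ times shows that $N^*v_\T$ is zero if $\eta_i=\eta_{i+1}$, is $v_{\aaa w}$ if
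$\eta_i\eta_{i+1}={-}{+}$, and is $\frac{ph+p}{ph}v_{\aaa w}$ if $\eta_i\eta_{i+1}={+}{-}$.
Next apply \eqref{cup} $p$ times. The factor $\ee$ retains only the two terms in which the same pair of letters
is inserted each time, so
\[
\ee Nv_{\aaa w}=v_{\aaa(+)^p(-)^pw}+\frac{ph-p}{ph}\,v_{\aaa(-)^p(+)^pw}.
\]
These are the rules \eqref{cap} and \eqref{cup} for $f(\T)$, whence $\kappa(u_i)=\ee\,\cab_i\,\ee$.

It follows that $\kappa(\TL_m^R)\subseteq\ee\TL_n^R\ee$. Since $g\in1+p\TL_m^R$, we get
$\kappa(g)\equiv\ee \pmod p$. So $\UU_i\kappa(g)=\kappa(g)\kappa(u_i)$ reduces to $\UU_i=\ee\,\cab_i\,\ee$ over $\FF$.
Finally, $u_{ip}\ee=0$ by \eqref{cap} and Lemma \ref{class}, whereas $u_{ip}\cab_i$ is a single diagram with
coefficient $1$.
\end{proof}

\begin{remark}
By Theorem \ref{cabling}, $\kappa$ commutes with $*$. Hence $\UU_i^*=\kappa(g^{-1}u_ig)$, and the right action of
$\UU_i$ on the $v_\T^*$ is given by \eqref{bigYSF} with $Y(\rho)/Y(-\rho)$ inverted. This is
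\cite[Theorem 6.2]{OR}. Moreover, the proof of Theorem \ref{final} applies equally to $\kappa$, by \eqref{kappa}.
So $\pJW_n$ can also be obtained from $J_{a_\ell-1}$ by iterating $u_i\mapsto\ee\,\cab_i\,\ee$, with no KLR-generators at all.
\end{remark}

\end{document}
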